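\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Span}[1]{\left\langle\, #1 \,\right\rangle}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A GOST-like cipher and a $3$-cycle]
      {An elementary proof that\\
       the round functions of a GOST-like cipher\\
       generate the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Aragona, Caranti and Sala have shown, using the classification of finite
  simple groups, that the round functions of an extension of GOST generate
  the alternating group. We give a short elementary proof, under slightly
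  weaker assumptions. After adjoining the exchange of the two halves of the
  plaintext, we check primitivity directly and construct a $3$-cycle, so
  that a classical theorem of Jordan applies.
\end{abstract}

\maketitle

\section{Introduction}

The permutation group generated by a block cipher can betray weaknesses of
its design. Kaliski, Rivest and Sherman~\cite{KRS} described attacks that
succeed when this group is small, and Paterson~\cite{Pat} showed how an
imprimitive group can conceal a trapdoor. In the positive direction,
Coppersmith and Grossman~\cite{CG} and Even and Goldreich~\cite{EG} found
families of cipher-like maps that generate the alternating group, and
Wernsdorf~\cite{Wer} proved that the rounds of DES do so.

Aragona, Caranti and Sala~\cite{ACS} obtained the same conclusion for an
extension of GOST 28147-89, in which independent keys are added modulo
$2^{n}$ before and after each Feistel step. They establish primitivity
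through Goursat's Lemma and a case analysis of the \emph{types} of certain
sets of words. They then go through the affine, wreath product and almost
simple cases of Li's description~\cite{Li} of the primitive groups with an
abelian regular subgroup, settling the last case with a theorem of
Guralnick~\cite{Gur}. The results of Li and Guralnick rest on the
classification of finite simple groups. Aragona and Meneghetti~\cite{AM}
later extended the primitivity result to other mixing layers, again by means
of types. We know of no other proof of the theorem of~\cite{ACS}.

The proof given here quotes only Jordan's theorem on primitive groups that
contain a $3$-cycle. We view the plaintext space as a square array. The
Feistel step is an involution that preserves every row and fixes exactly one
of them pointwise, followed by the reflection in the diagonal. Adjoining the
reflection enlarges the group by a factor of at most two, and makes
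primitivity a matter of a few lines. We then find a permutation that moves
just two rows, and from it, by three commutators, one that moves points in a
single row. Its support meets that of its mirror image in one point, and
this gives a $3$-cycle.

The setting, the parity count in Lemma~\ref{lemma:reduction} and the idea of
reducing primitivity to a statement like Lemma~\ref{lemma:S} come
from~\cite{ACS}. Lemma~\ref{lemma:power} is an instance of the known
criterion for a triangular map to be a single cycle (see
Anashin~\cite{Ana}, and Klimov and Shamir~\cite{KS}). The linear algebra in
Lemma~\ref{lemma:flips} is familiar from the theory of binary sequences of
period $2^{n}$ (see Games and Chan~\cite{GC}). Shrinking supports by
commutators is a classical technique. We prove all of these facts in the
form in which we need them.

Section~\ref{sec:gost} fixes the notation, and Section~\ref{sec:larger}
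states the theorem and adjoins the reflection. Primitivity is proved in
Section~\ref{sec:pri}, and the $3$-cycle is constructed in
Section~\ref{sec:jordan}.

\section{The round functions of GOST}
\label{sec:gost}

Let $X = \F_{2}^{n}$. We identify a word $x = (x_{0}, \dots, x_{n-1})$ with
the integer $\sum_{i} x_{i} 2^{i}$, and call $x_{i}$ its bit in position
$i$. Two words are thus congruent modulo $2^{q}$ when they agree in all
positions below $q$. For words, $+$ is the bitwise sum, while $\boxplus$ and
$\boxminus$ are sum and difference modulo $2^{n}$. For positions and
exponents, $+$ has its ordinary meaning. We put
\begin{equation*}
  e = 2^{n-1},
\end{equation*}
so that $x + e = x \boxplus e$ is $x$ with its top bit changed. Permutations
act on the right.

Let $n = \delta m$, and divide the positions into $\delta$ \emph{bricks},
each made of $m$ consecutive positions. A \emph{bricklayer transformation}
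$\gamma$ of $X$ applies to each brick its own \emph{S-box}
$\F_{2}^{m} \to \F_{2}^{m}$. The \emph{rotation} $R$ of extent $r$ moves the
bit in position $i$ to position $i + r$ modulo $n$. Put $S = \gamma R$.

On the plaintext space $V = X \times X$ we have the Feistel step and the
translations,
\begin{equation*}
  (x, y) \Sigma = (y, x + y S),
  \qquad
  (x, y) \rho_{(a, b)} = (x \boxplus a, y \boxplus b).
\end{equation*}
The translations form a transitive group $\T$. The rounds of GOST are the
maps $\rho_{(0, a)} \, \Sigma \, \rho_{(\boxminus a, 0)}$, for $a \in X$,
with $\delta = 8$, $m = 4$ and $r = 11$.

\section{Two larger groups}
\label{sec:larger}

The rounds of the GOST-like cipher of~\cite{ACS} are all the maps
$\rho_{k} \, \Sigma \, \rho_{h}$, for $k, h \in V$. Among them are $\Sigma$
and every $\rho_{k} \Sigma$, so the group they generate is
\begin{equation*}
  \Gamma = \Span{\T, \Sigma}.
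\end{equation*}
The following is~\cite[Theorem~3.1]{ACS}, with its assumption
$\delta \ge 4$ relaxed to $\delta \ge 2$.

\begin{theo}\label{theo:main}
  Let $n = \delta m$, with $\delta \ge 2$ and $m \ge 2$. Suppose that
  \begin{enumerate}
  \item $m \le r \le (\delta - 1) m$, and
  \item all the S-boxes are bijective.
  \end{enumerate}
  Then $\Gamma = \Alt(V)$.
\end{theo}

These hypotheses are in force from now on. We have $\Sigma = \sigma \pi$,
for the involutions
\begin{equation*}
  (x, y) \sigma = (x + y S, y),
  \qquad
  (x, y) \pi = (y, x).
\end{equation*}
We call $X \times \{y\}$ the \emph{row} $y$, and $\{x\} \times X$ the
\emph{column} $x$. Let $z$ be the unique word with $z S = 0$. Then
\emph{$\sigma$ fixes every point of row $z$, and moves every other point
within its own row.}

We will work in the group
\begin{equation*}
  G = \Span{\Gamma, \pi} = \Span{\T, \sigma, \pi}.
\end{equation*}

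\begin{lemma}\label{lemma:reduction}
  If $G$ contains $\Alt(V)$, then $\Gamma = \Alt(V)$.
\end{lemma}

\begin{proof}
  Since $\pi \T \pi = \T$ and $\pi \Sigma \pi = \Sigma^{-1}$, the index of
  $\Gamma$ in $G$ is at most $2$. So $\Gamma$ contains the square of every
  element of $G$, hence every $3$-cycle, and hence $\Alt(V)$.

  Conversely, the involutions $\sigma$ and $\pi$ have $2^{n}$ fixed points
  each, so they have the same sign, and $\Sigma$ is even. The generators
  $\rho_{(1,0)}$ and $\rho_{(0,1)}$ of $\T$ are also even, as each consists
  of $2^{n}$ cycles of equal length.
\end{proof}

\section{Primitivity}
\label{sec:pri}

Apart from its bijectivity, we need two properties of $S$.

\begin{lemma}\label{lemma:S}
  \
  \begin{enumerate}
  \item For every $y \in X$ we have $0 < y S + (y + e) S < 2^{n-2}$.
  \item If $0 < q < n$, there are $y, y' \in X$ with $y \equiv y'$ and
    $y S \not\equiv y' S \pmod{2^{q}}$.
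  \end{enumerate}
\end{lemma}

\begin{proof}
  The words $y \gamma$ and $(y + e) \gamma$ are distinct, and differ only in
  the last brick, which $R$ moves to the positions $r - m, \dots, r - 1$.
  Therefore
  \begin{equation*}
    0 < y S + (y + e) S < 2^{r}.
  \end{equation*}
  This gives (1), as $r \le n - m \le n - 2$. It also gives (2) for
  $q \ge r$, with $y' = y + e$.

  If $q < r$, then bit $q - 1$ of $y S$ is bit $n - r + q - 1$ of
  $y \gamma$. As $n - r \ge m$, the brick containing the latter position has
  no position below $q$. Its S-box is bijective, so by altering $y$ in this
  brick alone we can change bit $q - 1$ of $y S$, without changing $y$
  modulo $2^{q}$.
\end{proof}

\begin{lemma}\label{lemma:primitive}
  The group $G$ is primitive on $V$.
\end{lemma}

\begin{proof}
  Let $\sim$ be a $G$-invariant equivalence relation with $v \sim w$ for
  some $v \ne w$. We first find two distinct equivalent points in one row.
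  After a translation, $v$ lies in row $z$. If $w$ does not, then
  $w \sigma \sim v \sigma = v \sim w$, and the points $w$ and $w \sigma$
  will do.

  By invariance under $\T$, the set $\{a \in X : (a, 0) \sim (0, 0)\}$ is
  therefore a nonzero subgroup of the cyclic group $(X, \boxplus)$. It is
  generated by some $2^{q}$ with $0 \le q < n$, and on every row $\sim$ is
  congruence modulo $2^{q}$. Applying $\pi$, we see that the same holds on
  every column.

  Now let $y \equiv y' \pmod{2^{q}}$. Applying $\sigma$ to
  $(0, y) \sim (0, y')$, and then moving within a column, we get
  \begin{equation*}
    (y S, y) \sim (y' S, y') \sim (y' S, y),
  \end{equation*}
  so that $y S \equiv y' S \pmod{2^{q}}$. Lemma~\ref{lemma:S}(2) forces
  $q = 0$. Thus any two points in a common row or column are equivalent, and
  $\sim$ has a single class.
\end{proof}

\section{Jordan's theorem}
\label{sec:jordan}

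The result we quote is elementary; see~\cite[Theorem~13.3]{Wie}
or~\cite[Theorem~3.3A]{DM}.

\begin{theo}[Jordan]\label{theo:jordan}
  A primitive permutation group on a finite set $V$ that contains a
  $3$-cycle contains $\Alt(V)$.
\end{theo}

By Lemmas~\ref{lemma:reduction} and~\ref{lemma:primitive}, it only remains to
find a $3$-cycle in $G$. Put
\begin{equation*}
  d = (z + e) S = z S + (z + e) S,
\end{equation*}
and let $j$ be the position of the highest nonzero bit of $d$. By
Lemma~\ref{lemma:S}(1), $j$ is defined and $j \le n - 3$.

\subsection{Changing the top bit}

\begin{lemma}\label{lemma:power}
  Let $s \in X$, and let $u$ be the permutation
  $x \mapsto (x + s) \boxplus 2^{j}$ of $X$. Then $u^{2^{n-1-j}}$ is the
  identity if $s_{j} = 1$, and is the map $x \mapsto x + e$ if $s_{j} = 0$.
\end{lemma}

\begin{proof}
  The bits below position $j$ do not affect the others, and are restored by
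  $u^{2}$. As the exponent is even we may discard them, that is, replace $n$
  by $n - j$ and assume $j = 0$. For $1 \le i \le n$, let $u_{i}$ be the
  permutation induced by $u$ modulo $2^{i}$. A cycle of $u_{i}$ lifts either
  to one cycle of $u_{i+1}$ of twice the length, or to two cycles of the
  same length.

  If $s_{0} = 1$, then $u_{1}$ is the identity, so all cycle lengths of
  $u = u_{n}$ divide $2^{n-1}$.

  If $s_{0} = 0$, then $u_{1}$ is a $2$-cycle. For $i \ge 2$ the permutation
  $u_{i}$ is odd: the bitwise addition of $s$ consists of $0$ or $2^{i-1}$
  transpositions, and the modular addition of $1$ is a $2^{i}$-cycle. So
  $u_{i}$ cannot consist of two cycles of equal length, and by induction
  every $u_{i}$ is a single cycle. Hence $u^{2^{n-1}}$ is trivial modulo
  $2^{n-1}$ and has no fixed points, which means that it is
  $x \mapsto x + e$.
\end{proof}

For a function $h \colon X \to \F_{2}$, define a permutation of $V$ by
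\begin{equation*}
  (x, y) \varphi_{h} = (x + h(y) \, e, \, y).
\end{equation*}

\begin{lemma}\label{lemma:flips}
  If $h(y) + h(y + e)$ does not depend on $y$, then $\varphi_{h} \in G$.
\end{lemma}

\begin{proof}
  The set $M = \{h : \varphi_{h} \in G\}$ is a vector space over $\F_{2}$,
  as $\varphi_{g} \varphi_{h} = \varphi_{g + h}$. Conjugation by
  $\rho_{(0,1)}^{-1}$ replaces $h(y)$ by $h(y \boxplus 1)$, so $M$ is
  invariant under the linear operator $\Delta$ given by
  \begin{equation*}
    (\Delta h)(y) = h(y) + h(y \boxplus 1).
  \end{equation*}
  Repeated squaring yields $(\Delta^{2^{i}} h)(y) = h(y) + h(y \boxplus
  2^{i})$. Thus $\Delta^{2^{n}} = 0$, and $(\Delta^{e} h)(y) = h(y) + h(y +
  e)$. The kernel of $\Delta$ consists of the constants, so
  $\dim \ker \Delta^{l} \le l$ for every $l$, and our claim is that
  $\ker \Delta^{e+1} \subseteq M$.

  Lemma~\ref{lemma:power}, applied in each row $y$ with $s = y S$, shows
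  that
  \begin{equation*}
    \bigl(\sigma \rho_{(2^{j}, 0)}\bigr)^{2^{n-1-j}} = \varphi_{f},
    \qquad \text{where } f(y) = 1 + (y S)_{j}.
  \end{equation*}
  So $f \in M$, and $(\Delta^{e} f)(z) = d_{j} = 1$. The least $l$ with
  $\Delta^{l} f = 0$ is therefore at least $e + 1$. The functions
  $f, \Delta f, \dots, \Delta^{l-1} f$ lie in $M$ and are linearly
  independent, so they span $\ker \Delta^{l}$, which contains
  $\ker \Delta^{e+1}$.
\end{proof}

\subsection{From two rows to one}

The \emph{support} of a permutation is the set of points it moves.

\begin{lemma}\label{lemma:row}
  Some element of $G$ has a nonempty support contained in one row.
\end{lemma}

\begin{proof}
  Let $P$ be the union of the rows $z$ and $z + e$. Lemma~\ref{lemma:flips}
  applies to the characteristic function of $\{z, z + e\}$, and to the
  function $y \mapsto y_{n-1}$. The former gives an element
  $\lambda \in G$ that acts as $(x, y) \mapsto (x + e, y)$ on $P$ and is
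  trivial outside $P$. The latter gives, after conjugation by $\pi$, the
  element
  \begin{equation*}
    \mu \colon (x, y) \mapsto (x, \, y + x_{n-1} e)
  \end{equation*}
  of $G$. We also use the conjugate of $\sigma$ by $\rho_{(2^{j}, 0)}$,
  \begin{equation*}
    \sigma' \colon (x, y) \mapsto
    \bigl( ((x \boxminus 2^{j}) + y S) \boxplus 2^{j}, \, y \bigr).
  \end{equation*}
  Now put
  \begin{equation*}
    \kappa = (\lambda \mu)^{2},
    \qquad
    \beta = (\kappa \sigma)^{2},
    \qquad
    \zeta = (\beta \sigma')^{2}.
  \end{equation*}
  Since $\mu$, $\sigma$ and $\sigma'$ are involutions that preserve $P$, the
  elements $\kappa$, $\beta$ and $\zeta$ are in turn trivial outside $P$.
  For $(x, y) \in P$ we find
  \begin{align*}
    (x, y) \kappa
    &= (x, \; y + (x_{n-1} + 1) e + x_{n-1} e) = (x, y + e),\\
    (x, y) \beta
    &= (x + (y + e) S + y S, \; y) = (x + d, y).
  \end{align*}
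  On row $z$ the map $\sigma'$ is trivial, so there $\zeta = \beta^{2}$ is
  trivial as well. On row $z + e$, where $y S = d$ and
  $2^{j} \le d < 2^{j+1}$, the first coordinate travels as follows:
  \begin{equation*}
    0
    \overset{\beta}{\longmapsto} d
    \overset{\sigma'}{\longmapsto} 2^{j+1}
    \overset{\beta}{\longmapsto} 2^{j+1} + d
    \overset{\sigma'}{\longmapsto} 2^{j+2}.
  \end{equation*}
  As $j \le n - 3$, the last word is not $0$. So the support of $\zeta$ is
  nonempty, and lies in row $z + e$.
\end{proof}

\subsection{The $3$-cycle}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  Conjugating the element of Lemma~\ref{lemma:row} by a translation, we
  obtain $a \in G$ whose support lies in row $0$ and contains $p = (0, 0)$.
  The support of $b = \pi a \pi$ lies in column $0$ and contains $p$, so the
  two supports have only $p$ in common. Hence $b$ agrees on the support of
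  $a$ with the transposition $\tau = (p \;\; pb)$, and
  $b^{-1} a b = \tau a \tau$. Therefore
  \begin{equation*}
    a^{-1} b^{-1} a b
    = (a^{-1} \tau a) \, \tau
    = (pa \;\; pb) \, (p \;\; pb)
  \end{equation*}
  is a $3$-cycle in $G$. By Lemma~\ref{lemma:primitive} and
  Theorem~\ref{theo:jordan}, $G$ contains $\Alt(V)$, and
  Lemma~\ref{lemma:reduction} gives $\Gamma = \Alt(V)$.
\end{proof}

\begin{remark}
  The bricks and the rotation were used only in Lemma~\ref{lemma:S}. So
  $\Span{\T, \Sigma} = \Alt(V)$ for every permutation $S$ of $X$ that has
  the two properties listed there. As in~\cite{ACS}, no claim is made about
  the subgroup generated by the rounds of GOST itself.
\end{remark}

\end{document}
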